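# A direct proof of the bijection between de Finetti refinements and magog triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beveridge, Calaway and Heysse proved that the minimal refinements of the de Finetti lattice $F_{n,2}$ in which every singleton is comparable with every doubleton are in bijection with magog triangles of size $n-1$. We give a short proof from the definitions. The cells of the triangle are the doubletons, and each entry is one more than the number of singletons above that doubleton. The inverse map sorts the sets by a height read from the triangle.

## 1. The theorem

Fix $n\ge 1$, and let $B$ be the family of subsets of $[n]=\{1,\dots,n\}$ with at most two elements. Write
$$\varnothing=(0,0),\qquad \{j\}=(0,j),\qquad \{i,j\}=(i,j)\quad(i<j).$$
The *de Finetti lattice* $F_{n,2}$ is $B$ with the coordinatewise order $\le$. Thus $\varnothing<\{1\}<\dots<\{n\}$, no doubleton lies below a singleton, and for $i<j$ and $i'<j'$ we have
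$$\{k\}\le\{i,j\}\iff k\le j,\qquad\quad \{i,j\}\le\{i',j'\}\iff i\le i'\text{ and }j\le j'. \tag{1}$$

A *refinement* is a partial order $\preceq$ on $B$ that contains $\le$. Call it *admissible* if every singleton is comparable with every doubleton. Let $\mathcal F^1_{n,2}$ be the set of admissible refinements that are minimal under inclusion of relations. Section 4 checks that this agrees with the formulation in terms of de Finetti's axiom.

A *magog triangle of size $m$* is an array of integers $M(a,b)$, for $1\le b\le a\le m$, that is weakly increasing in $a$ and in $b$ and satisfies $1\le M(a,b)\le b$. Let $\mathcal M_m$ be the set of these triangles. The only triangle of size $0$ is the empty one.

**Theorem.** *The map $E\mapsto M_E$ given by*
$$M_E(a,b)=1+\#\bigl\{k\in[n]:\ \{n-a,\ n+1-b\}\prec\{k\}\text{ in }E\bigr\} \tag{2}$$
*is a bijection from $\mathcal F^1_{n,2}$ to $\mathcal M_{n-1}$.*

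## 2. Previous work and what is new

The existence of a bijection $\mathcal F^1_{n,2}\to\mathcal M_{n-1}$ is the main theorem of Beveridge, Calaway and Heysse [5]. Magog triangles encode totally symmetric self-complementary plane partitions. These were counted by Andrews [1] and shown to be equinumerous with alternating sign matrices by Zeilberger [9]. Recent papers give further models for them [3, 4, 6], but the only earlier proof of this theorem that I know is the one in [5]. It has three stages.

1. A strong induction on Ferrers diagrams with marked boxes encodes the comparisons involving one singleton as a list of integers.
2. The lists are assembled into a new kind of array, the *kagog triangle*.
3. Magog triangles are converted into *omagog triangles*, and then into two-coloured pyramids of cubes. A system of inequalities is carried through a colour inversion, a shear, a rotation and a reflection, which produces the pyramids of kagog triangles.

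The contribution of this note is the closed formula (2), the explicit inverse (3)–(4), and the direct proof in Section 3. The proof needs no induction, kagog triangles or pyramids, and it invokes no outside result. It also verifies explicitly that the inverse produces a partial order and that this order is minimal.

Section 5 shows that (2) is the same map as the composite constructed in [5]. It also gives a short proof of their result that every member of $\mathcal F^1_{n,2}$ is a lattice.

The ingredients are standard. The order (4) is an ordinal sum [7, §3.2], and order-preserving maps with prescribed values on a subposet are familiar from marked order polytopes [2].

## 3. Proof of the theorem

The idea is to put the singleton $\{k\}$ at height $k$ and to record the gap between singletons in which each doubleton lies.

A *height function* is a map $h\colon B\to\mathbb R$ such that

- $h(\varnothing)=0$, $h(\{k\})=k$, and every doubleton has height in $\{\tfrac12,\tfrac32,\dots,n+\tfrac12\}$;
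- $X\le Y$ implies $h(X)\le h(Y)$.

**Step 1. Height functions correspond to magog triangles.**

By (1), a height function is a choice of half-integers $h(\{i,j\})$, for $1\le i<j\le n$, that weakly increase in $i$ and in $j$ and satisfy $j+\frac12\le h(\{i,j\})\le n+\frac12$. Substitute
$$a=n-i,\qquad b=n+1-j,\qquad M(a,b)=n+\tfrac32-h(\{i,j\}). \tag{3}$$
The index range becomes $1\le b\le a\le n-1$, and the bounds become $1\le M(a,b)\le b$. The substitution reverses the indices and the values, so monotonicity becomes weak increase of $M$ in $a$ and in $b$. These are exactly the conditions defining $\mathcal M_{n-1}$.

**Step 2. Each height function $h$ gives an admissible refinement $E_h$.**

Sort the sets by height, and keep the old order among sets of equal height:
$$X\preceq Y\text{ in }E_h\iff h(X)<h(Y),\ \text{ or }\ h(X)=h(Y)\text{ and }X\le Y. \tag{4}$$
This lexicographic rule defines a partial order. It contains $\le$ because $h$ is monotone. It is admissible because a singleton and a doubleton never have the same height.

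**Step 3. Each admissible refinement $E$ contains $E_h$ for exactly one $h$.**

Write $\preceq$ for the order $E$. A doubleton $D$ is comparable with every member of the chain $\{1\}\prec\dots\prec\{n\}$. So there is exactly one number $h(D)\in\{\frac12,\dots,n+\frac12\}$ such that, for all $k\in[n]$,
$$\{k\}\prec D\ \text{ if }k<h(D),\qquad\quad D\prec\{k\}\ \text{ if }k>h(D). \tag{5}$$
Any height function $h$ with $E_h\subseteq E$ satisfies (5). This proves uniqueness.

For existence, define $h$ by (5), together with $h(\varnothing)=0$ and $h(\{k\})=k$. Then
$$h(X)<h(Y)\ \Longrightarrow\ X\prec Y. \tag{6}$$
This is clear if $X=\varnothing$. Otherwise some $k\in[n]$ satisfies $h(X)\le k\le h(Y)$, and then $X\preceq\{k\}\preceq Y$.

If $X\le Y$, then $X\preceq Y$, so (6) rules out $h(Y)<h(X)$. Hence $h$ is a height function. Since $E$ contains $\le$ and satisfies (6), it contains $E_h$.

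**Conclusion.** A minimal admissible refinement contains some $E_h$, which is admissible, and therefore equals it.

Conversely, each $E_h$ is minimal. If $E\subseteq E_h$ is admissible, Step 3 gives a height function $g$ with $E_g\subseteq E\subseteq E_h$. Uniqueness, applied to $E_h$, forces $g=h$, so $E=E_h$.

Uniqueness also shows that $h\mapsto E_h$ is injective. It is therefore a bijection from height functions onto $\mathcal F^1_{n,2}$, and Step 1 identifies height functions with $\mathcal M_{n-1}$. Finally, exactly $n+\frac12-h(D)$ singletons lie above a doubleton $D$ in $E_h$, so (3) gives formula (2). $\blacksquare$

**Example.** Take $n=4$ and abbreviate $\{i,j\}$ to $ij$. The arrays below show the doubleton belonging to each cell, a magog triangle, and the corresponding heights.
$$
\begin{matrix}34\\ 24&23\\ 14&13&12\end{matrix}
\qquad\qquad
\begin{matrix}1\\ 1&1\\ 1&2&3\end{matrix}
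\qquad\qquad
\begin{matrix}4.5\\ 4.5&4.5\\ 4.5&3.5&2.5\end{matrix}
$$
Sorting by height gives
$$\varnothing\prec1\prec2\prec12\prec3\prec13\prec4\prec\begin{matrix}14\\23\end{matrix}\prec24\prec34,$$
in which only $14$ and $23$ are incomparable.

## 4. Agreement with the definitions in [5]

In [5], $F_{n,2}$ is the order generated by inclusion, the natural order on singletons, and the coordinatewise order on doubletons. All these relations hold in our order $\le$. They generate it, because $\{k\}\le\{j\}\subset\{i,j\}$ whenever $k\le j$. (One display in the introduction of the arXiv version misprints the singleton–doubleton relation. The definition and the Hasse diagrams of $F_{n,2}$ there agree with (1).)

That paper also describes $\mathcal F^1_{n,2}$ using *de Finetti refinements*. These are the partial orders on $B$ that extend inclusion and satisfy

- **(F1)** $\varnothing\prec\{1\}\prec\dots\prec\{n\}$;
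- **(F2)** $X\prec Y\iff X\cup Z\prec Y\cup Z$, whenever $Z$ is disjoint from $X\cup Y$ and both unions lie in $B$.

As observed in [5], these are exactly the refinements of $F_{n,2}$. We include the check for completeness.

An instance of (F2) has content only if $X\ne Y$ and $Z\neq\varnothing$. This forces $|Z|=1$ and $|X|,|Y|\le1$. Under (F1), such $X$ and $Y$ are comparable, so the backward implications in (F2) follow from the forward ones. Thus, given (F1), condition (F2) says precisely that
$$\{z\}\prec\{x,z\}\quad(x\ne z),\qquad\quad \{x,z\}\prec\{y,z\}\quad(x<y,\ z\notin\{x,y\}).$$
These relations and (F1) hold in $F_{n,2}$. They also generate it, since the relations in (1) follow from
$$\{k\}\preceq\{j\}\prec\{i,j\}\qquad\text{and}\qquad\{i,j\}\preceq\{i,j'\}\preceq\{i',j'\}.$$
So the theorem holds under either definition of $\mathcal F^1_{n,2}$.

## 5. Two complements

Neither result in this section is needed for the theorem. The first is proved in [5] by a separate argument.

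**Corollary.** *Every member of $\mathcal F^1_{n,2}$ is a lattice.*

*Proof.* The poset $F_{n,2}$ is a lattice, with $\vee$ and $\wedge$ given by coordinatewise maximum and minimum. Let $X$ and $Y$ be incomparable in $E_h$. They are then doubletons of the same height $k+\frac12$.

By (4), their common upper bounds are the sets of greater height and the sets $Z\ge X\vee Y$ of height $k+\frac12$. If $h(X\vee Y)=k+\frac12$, the least of these is $X\vee Y$. Otherwise $k<n$, there are no bounds of the second kind, and the least is $\{k+1\}$.

In the same way, the greatest lower bound is $X\wedge Y$ if that set has height $k+\frac12$, and is $\{k\}$ otherwise. $\blacksquare$

**Proposition.** *The map (2) equals the composite bijection constructed in [5].*

*Proof.* We follow the arXiv version of [5]. Its first map sends $E$ to the kagog triangle
$$K(k-2,j-1)=\#\bigl\{i\in[j-1]:\{k\}\prec\{i,j\}\bigr\}\qquad(2\le j<k\le n).$$
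Its second map starts from $M\in\mathcal M_{n-1}$ and forms towers of heights $M(p+1,q+1)-1$. It moves the cube $(p,q,r)$ to $(n-1-r,\ n-1-q,\ p-q+1)$ and exchanges present and absent cubes. So $M$ is matched with $K$ exactly when
$$M(p+1,q+1)-1\ge r\iff K(n-1-r,\ n-1-q)<p-q+1$$
for all $1\le r\le q\le p\le n-2$. Putting $(p,q,r)=(n-1-i,\ n-j,\ n+1-k)$ turns this into
$$M(n-i,\ n+1-j)-1\ge n+1-k\iff K(k-2,j-1)<j-i$$
for all $1\le i<j<k\le n$.

Take $M=M_E$. The singletons above $\{i,j\}$ form a final segment of the chain of singletons, so the left side says that $\{i,j\}\prec\{k\}$. The indices counted by $K(k-2,j-1)$ form a final segment of $[j-1]$, so the right side says the same. $\blacksquare$

This explains why the proof becomes shorter. Both triangles record the comparisons between $\{i,j\}$ and $\{k\}$ over the tetrahedron $i<j<k$, much as Striker [8] reads arrays from order ideals of a tetrahedral poset. Counting along $i$ gives the kagog triangle, which must then be transformed. Counting along $k$ gives the magog triangle directly.
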